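\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\newcommand{\one}{\mathbf{1}}

\title[Sharp equiconvergence]
{Sharp equiconvergence theorems for 1D Dirac operators with summable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the spectral decompositions of the Dirac operator
$$
L_{bc}(v)y=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}y'+vy,\qquad
v=\begin{pmatrix}0&P\\Q&0\end{pmatrix}\in L^1([0,\pi]),
$$
and of the free operator with the same regular boundary conditions. The two expansions of a function $F$ are uniformly equiconvergent if $\int_0^\pi v^{**}F^{**}<\infty$, and no weaker condition on the rearrangements of $v$ and $F$ suffices. For arbitrary summable $v$ and $F$, equiconvergence holds outside a set of Hausdorff dimension at most $1/2$. For $v\in L^p$, $F\in L^q$ and all $1\le p,q\le\infty$, we describe exactly the subsets of $(0,\pi)$ on which it can fail, and the norms $L^\nu$ in which it always holds.
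\end{abstract}
\maketitle

\section*{Content}
\begin{enumerate}
\item[Section 1.] Introduction
\item[Section 2.] Preliminaries
\item[Section 3.] Estimates for the Green function
\item[Section 4.] Resonant potentials
\item[Section 5.] Equiconvergence
\item[Section 6.] Point-wise equiconvergence and exceptional sets
\item[Section 7.] Generalizations and comments
\item[Section 8.] Appendix: Sets where a bilinear potential is infinite
\item[] References
\end{enumerate}

\section{Introduction}

By the classical theorems of Steklov, Hobson and Haar, the Sturm--Liouville expansion of any summable function is uniformly equiconvergent with a trigonometric series. Tamarkin and Stone took the subject to regular problems of higher order; its history is told in A.~Minkin's survey \cite{Min}.

For the Dirac operator
\begin{equation}\label{i1}
L_{bc}(v)y=iJy'+vy,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
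v=\begin{pmatrix}0&P\\Q&0\end{pmatrix},
\end{equation}
on $[0,\pi]$ with regular boundary conditions ($bc$), the known results require more than summability. Let $S_NF$ and $S_N^0F$ be the partial sums of the spectral decompositions of $F$ for $L_{bc}(v)$ and $L_{bc}(0)$, and put $D_N=S_N-S_N^0$. P.~Djakov and B.~Mityagin \cite[Theorem 19]{DM} proved that $\|D_NF\|_\infty\to0$ if $v,F\in L^2$ and the Fourier coefficients of $v$ or of $F$ are square summable with a weight $(\log(e+|k|))^\beta$, $\beta>1$.

I.~V.~Sadovnichaya \cite{Sad} removed the weight. Her theorem, the strongest that we know of, says that $\|D_NF\|_\nu\to0$ for $v\in L^p$ and $F\in L^q$ if
\begin{equation}\label{i2}
p>1,\qquad \frac1p+\frac1q-\frac1\nu\le1,\qquad (p,q,\nu)\ne(\infty,1,\infty).
\end{equation}
For summable potentials, the Riesz basis property was established in \cite{SSh,LM,SS15}. A.~M.~Savchuk \cite{Sav} studied the basis property in $L^q$, which is what equiconvergence amounts to when $p=1$ and $1<q=\nu<\infty$. See \cite{SS20} for an account of this theory.
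\bigskip

We consider three questions.

(i) How large may $v$ and $F$ be without destroying uniform equiconvergence? Is summability enough, as in the classical theorems?

(ii) If uniform equiconvergence fails, on which sets can $D_NF(x)$ fail to tend to zero?

(iii) For which triples $(p,q,\nu)$ does equiconvergence in norm hold?
\bigskip

Section 2 fixes the notation. In Section 3 we prove the point-wise bound
\begin{equation}\label{i3}
\sup_{N\ge N_0}|D_NF(x)|\le C\int_0^\pi\!\!\int_0^\pi
\frac{|v(s)|\,|F(y)|}{\max(\rho(x,s),\rho(x,y))}\,ds\,dy,
\end{equation}
where $\rho$ is the distance on the circle $\mathbb R/\pi\mathbb Z$. Moreover, $D_NF(x)\to0$ wherever the right side is finite. In Section 4 we construct Hermitian potentials ($Q=\overline P$) that oscillate in resonance with the contour of integration. They show that the growth allowed by \eqref{i3} does occur.

Section 5 contains our main result, Theorem \ref{uniform}. Let $F^*$ be the nonincreasing rearrangement of $|F|$, and let $F^{**}(\ell)=\ell^{-1}\int_0^\ell F^*$.

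{\em For every regular $bc$ and summable $v$ and $F$,
\begin{equation}\label{i4}
\int_0^\pi v^{**}(\ell)F^{**}(\ell)\,d\ell<\infty
\quad\Longrightarrow\quad \|D_NF\|_\infty\to0.
\end{equation}
Any two nonincreasing summable functions for which this integral diverges dominate the rearrangements of a Hermitian $v$ and an $F$ such that $D_NF(\pi/2)$ is unbounded.}

This contains the theorem of \cite{DM} and the case $\nu=\infty$ of \cite{Sad}. It also gives uniform equiconvergence for the pairs $(L\log L,L^\infty)$ and $(L^\infty,L\log L)$, and shows that it fails for $(L^1,L^\infty)$ and $(L^\infty,L^1)$. Theorem \ref{norm} answers (iii). There the sufficient conditions are those of \cite{Sad,Sav}; what is new is their necessity and a maximal inequality.

In Section 6 we answer (ii) (Theorem \ref{sets}). Put $1/r=1/p+1/q$.

{\em Equiconvergence fails at all points of a set $E\subset(0,\pi)$, for some $v\in L^p$ and $F\in L^q$, if and only if
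\begin{equation}\label{i5}
\begin{array}{ll}
E=\emptyset,&\text{when } p,q>1,\ r\ge1;\\[1mm]
\mathcal H^{1-r}(E)=0,&\text{when } p,q>1,\ r<1;\\[1mm]
C_{1/2,\,2r}(E)=0,&\text{when } 1=\min(p,q)<\max(p,q);\\[1mm]
C_{1/3,\,3/2}(E)=0,&\text{when } p=q=1.
\end{array}
\end{equation}}

Here $\mathcal H^\delta$ is Hausdorff measure and $C_{\alpha,\beta}$ is Bessel capacity. In particular, equiconvergence almost everywhere needs no hypothesis beyond summability. Hence the theorems of Carleson--Hunt and Kolmogorov hold for every summable potential.

Section 7 treats diagonal terms and $n\times n$ systems. The Appendix contains the potential theory behind \eqref{i5}.

The contour integration is classical, and we use the contours of \cite{DM}. Bounds for the Green function with a summable potential appear in \cite{SS15}, and Hardy operators together with interpolation are used in \cite{Sad}. Producing divergence on a prescribed set from blocks of widely separated frequencies is an idea of Kahane and Katznelson \cite{KK}. The dyadic energy in the Appendix is that of Hedberg and Wolff \cite{HW}.

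\section{Preliminaries}

1. Boundary conditions and partial sums.

A regular $bc$ can be written (see \cite[Section 2]{DM}) as $U(y)=0$, where
$$
U(y)=\begin{pmatrix}y_1(0)+b\,y_1(\pi)+a\,y_2(0)\\
d\,y_1(\pi)+c\,y_2(0)+y_2(\pi)\end{pmatrix},\qquad b\,c-a\,d\ne0.
$$
We fix such a $bc$; strict regularity is never assumed. For $v\in L^1$, the operator \eqref{i1} acts in $L^1([0,\pi],\mathbb C^2)$ on the absolutely continuous $y$ with $U(y)=0$. Put $R_\lambda=(\lambda-L_{bc}(v))^{-1}$ and $R^0_\lambda=(\lambda-L_{bc}(0))^{-1}$.

Write the roots of $z^2+(b+c)z+b\,c-a\,d$ as $z_j=e^{i\pi\tau_j}$, $j=1,2$, with $|\mathrm{Re}(\tau_1-\tau_2)|\le1$. For even $N\ge0$ let
$$
\tau=\tfrac12\mathrm{Re}(\tau_1+\tau_2),\qquad \xi_N^\pm=\tau\pm(N+1).
$$
As in \cite{DM}, the partial sums are the Riesz projections
$$
S_N=\frac1{2\pi i}\int_{\partial R_{NT}}R_\lambda\,d\lambda,\qquad
R_{NT}=\{\xi_N^-<\mathrm{Re}\,\lambda<\xi_N^+,\ |\mathrm{Im}\,\lambda|<T\},
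$$
and $S_N^0$ is defined in the same way by $R^0_\lambda$. By Lemma \ref{green} below, $S_N$ is well defined and independent of $T$ when $N\ge N_0(v,bc)$ and $T$ is large. The functions $S_NF$ are continuous.
\medskip

2. Three bilinear potentials.

We write $|\cdot|$ for the Euclidean and operator norms, and $p'$ for the conjugate exponent. Functions on $[0,\pi]$ are extended by zero. We put $h[E]=\int_Eh$, $B(x,\ell)=(x-\ell,x+\ell)$ and
$$
\rho(x,y)=\min(|x-y|,\pi-|x-y|).
$$
For summable $h,g\ge0$ define
\begin{align*}
W(h,g)(x)&=\iint\frac{h(s)g(y)\,ds\,dy}{\max(\rho(x,s),\rho(x,y))},\\
W_0(h,g)(x)&=\iint\frac{h(s)g(y)\,ds\,dy}{\max(|x-s|,|x-y|)},\\
W_+(h,g)(x)&=\iint_{(s-x)(s-y)>0}\frac{h(s)g(y)\,ds\,dy}{|2s-x-y|}.
\end{align*}
Since $1/\mu=\int_\mu^\infty\ell^{-2}d\ell$,
\begin{equation}\label{layer}
W_0(h,g)(x)=\int_0^\infty h[B(x,\ell)]\,g[B(x,\ell)]\,\frac{d\ell}{\ell^2}.
\end{equation}
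The same formula with $\rho$-balls holds for $W$. Only small $\ell$ can cause divergence, so at a point of $(0,\pi)$ the potentials $W$ and $W_0$ are both finite or both infinite.

A $\rho$-ball of radius $\ell$ has measure at most $2\ell$. Therefore, with $\mu=\max(\rho(x,s),\rho(x,y))$ and $0<\delta\le\infty$,
\begin{equation}\label{rearr}
\iint\Big(\frac1\mu-\frac1\delta\Big)_+h(s)g(y)\,ds\,dy\le2\int_0^{2\delta}h^{**}g^{**}\,d\ell.
\end{equation}
By the inequalities of H\"older and Hardy,
\begin{equation}\label{hardy}
\|W(h,g)\|_\infty\le2\int_0^\infty h^{**}g^{**}\,d\ell\le2pp'\|h\|_p\|g\|_{p'},\qquad1<p<\infty.
\end{equation}

Next, $|2s-x-y|\le3\max(|x-s|,|x-y|)$, and the domain of integration in $W_+$ contains the sets $\{|y-x|<|s-x|\}$ and $\{(s-x)(y-x)<0\}$. These two sets give, respectively,
\begin{align}
W_+(h,h)&\ge\tfrac16W_0(h,h),\label{low1}\\
W_+(h,g)(x)&\ge\frac13\int_0^\infty\big(h[I_\ell^-]\,g[I_\ell^+]+h[I_\ell^+]\,g[I_\ell^-]\big)\frac{d\ell}{\ell^2},\label{low2}
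\end{align}
where $I_\ell^-=(x-\ell,x)$ and $I_\ell^+=(x,x+\ell)$.
\medskip

3. Small sets.

For $0<\alpha<1$ let $\mathcal G_\alpha$ be the Bessel kernel on $\mathbb R$, with Fourier transform $(1+\xi^2)^{-\alpha/2}$. It is positive and summable, and is comparable to $|x|^{\alpha-1}$ on bounded sets. For $1<\beta<\infty$,
$$
C_{\alpha,\beta}(E)=\inf\{\|f\|_\beta^\beta:\ f\ge0,\ \mathcal G_\alpha*f\ge1\text{ on }E\}.
$$
We denote by $\mathcal N_{p,q}$ the class of sets $E\subset(0,\pi)$ that satisfy \eqref{i5}.

In the last two lines of \eqref{i5} we have $\alpha\beta=r$. So in every case the largest Hausdorff dimension of a set in $\mathcal N_{p,q}$ is $\max(0,1-r)$; see \cite[Section 5.1]{AH}. The class $\mathcal N_{1,\infty}=\mathcal N_{\infty,1}$ consists of the sets of zero logarithmic capacity.

\section{Estimates for the Green function}

Write $\lambda=\xi+it$, and let $\epsilon=1$ if $t\ge0$ and $\epsilon=-1$ if $t<0$. With $T_0=1+\max_j|\mathrm{Im}\,\tau_j|$ put
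$$
\Lambda=\{\xi\in\tau+1+2\mathbb Z\}\cup\{|t|\ge T_0\}.
$$
We use the kernel
\begin{equation}\label{gamma}
\Gamma(x,y)=-i\epsilon\,\diag\big(e^{i\lambda(y-x)}\one_{\epsilon(y-x)>0},\ e^{i\lambda(x-y)}\one_{\epsilon(x-y)>0}\big),
\end{equation}
and do not show the dependence of kernels on $\lambda$.

\begin{Lemma}\label{free}
For $\lambda\in\Lambda$ the resolvent $R^0_\lambda$ exists and has a kernel $G^0=\Gamma+H$ such that, with $C_0=C_0(bc)\ge1$,
\begin{equation}\label{freeb}
\begin{split}
|H(x,y)|&\le C_0e^{-|t|(\rho(x,0)+\rho(0,y))},\\
|\Gamma(x,y)|+|H(x,y)|&\le C_0e^{-|t|\rho(x,y)}.
\end{split}
\end{equation}
For $x\ne y$,
\begin{equation}\label{deriv}
\partial_xG^0=-i\lambda J^{-1}G^0,\qquad \partial_yG^0=i\lambda G^0J^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Differentiation shows that $w=\int\Gamma(\cdot,y)F(y)\,dy$ solves $\lambda w-iJw'=F$. Let $z=e^{i\pi\lambda}$. A fundamental matrix of the homogeneous equation is
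$$
\Phi(x)=\kappa\,\diag(e^{i\lambda(\pi-x)},e^{i\lambda x}),
$$
where $\kappa=1$ for $t\ge0$ and $\kappa=1/z$ for $t<0$. We have $|\Phi(x)|\le e^{-|t|\rho(x,0)}$ and
$$
U(\Phi)=\kappa\begin{pmatrix}z+b&a\\d&z+c\end{pmatrix},\qquad
\det U(\Phi)=\kappa^2(z-z_1)(z-z_2).
$$
If $\xi\in\tau+1+2\mathbb Z$, the angle between $z$ and $z_j$ is at least $\pi/2$. If $|t|\ge T_0$, one of $|z|,|z_j|$ is more than twice the other. In both cases $|z-z_j|\ge\frac12\max(|z|,|z_j|)$. Hence $U(\Phi)^{-1}$ is bounded on $\Lambda$, and $R^0_\lambda$ has the kernel $\Gamma+H$ with
$$
H(x,y)=-\Phi(x)U(\Phi)^{-1}U(\Gamma(\cdot,y)).
$$
Since $|\Gamma(x,y)|\le e^{-|t||x-y|}$, the last factor is $O(e^{-|t|\rho(0,y)})$. This and the triangle inequality give \eqref{freeb}. The formulas for $\Gamma$ and $H$ give \eqref{deriv}.
\end{proof}

For kernels $K,K'$ put
$$
\|K\|_\lambda=\sup_{x,y}|K(x,y)|e^{|t|\rho(x,y)},\qquad
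(KvK')(x,y)=\int_0^\pi K(x,s)v(s)K'(s,y)\,ds.
$$
The triangle inequality for $\rho$ yields
\begin{equation}\label{alg}
\|KvK'\|_\lambda\le\|v\|_1\|K\|_\lambda\|K'\|_\lambda.
\end{equation}
Let $K_0=G^0$ and $K_{m+1}=K_mvG^0$.

\begin{Lemma}\label{green}
Let $v\in L^1$. For all $\lambda\in\Lambda$ of large modulus, $R_\lambda$ exists and has the kernel $G=\sum_{m\ge0}K_m$. Moreover,
$$
G-G^0=GvG^0,\qquad\|G\|_\lambda\le2C_0,
$$
and $\|G-G^0\|_\lambda\to0$ as $\lambda\to\infty$ in $\Lambda$. If $v$ has bounded variation, then $\|G-G^0\|_\lambda=O(1/|\lambda|)$.
\end{Lemma}

\begin{proof}
First let $v=M\one_I$, with an interval $I$ and a constant off-diagonal matrix $M$. Then $M=J^{-1}M'-M'J^{-1}$, where $M'=JM/2$. By \eqref{deriv},
$$
G^0(x,s)MG^0(s,y)=\frac1{i\lambda}\,\partial_s\big[G^0(x,s)M'G^0(s,y)\big],\qquad s\ne x,y.
$$
The points $x,y$ cut $I$ into at most three intervals. Integrating over each, we get $\|K_1\|_\lambda\le3C_0^2|M|/|\lambda|$.

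A function of bounded variation is an integral of such steps against a finite measure, so for it $\|K_1\|_\lambda=O(1/|\lambda|)$. Step functions are dense in $L^1$, so \eqref{alg} gives $\|K_1\|_\lambda\to0$ for every $v\in L^1$.

Suppose that $\|v\|_1\|K_1\|_\lambda\le1/2$. Since $K_{m+2}=K_1vK_m$, we have $\|K_{m+2}\|_\lambda\le\frac12\|K_m\|_\lambda$. Thus
$$
\sum_{m\ge1}\|K_m\|_\lambda\le2(1+C_0\|v\|_1)\|K_1\|_\lambda.
$$
The equation $(\lambda-L_{bc}(v))w=F$ is equivalent to $w=R^0_\lambda F+R^0_\lambda vw$ with $w\in L^\infty$. The operator $(R^0_\lambda v)^2$ has norm at most $1/2$ in $L^\infty$. So the solution is unique and is given by the kernel $\sum K_m$. All the assertions follow.
\end{proof}

For summable $F$ put
$$
\omega_F(t)=\sup_x\int_0^\pi e^{-|t|\rho(x,y)}|F(y)|\,dy.
$$
By absolute continuity of the integral, $\omega_F(t)\to0$ as $|t|\to\infty$. By Lemma \ref{green}, $\|(R_\lambda-R^0_\lambda)F\|_\infty\le3C_0\omega_F(t)$. For fixed $N$, the horizontal sides of $R_{NT}$ therefore contribute nothing as $T\to\infty$, and
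\begin{equation}\label{lines}
D_NF=\lim_{T\to\infty}\frac1{2\pi}\sum_\pm\pm\int_{-T}^T\big(R_{\xi_N^\pm+it}-R^0_{\xi_N^\pm+it}\big)F\,dt.
\end{equation}

\begin{Proposition}\label{major}
Let $v\in L^1$. There are $C=C(bc)$ and numbers $\varepsilon_N=\varepsilon_N(v,bc)\to0$ such that for all $N\ge N_0$, $F\in L^1$, $x\in[0,\pi]$ and $Y\ge0$,
\begin{equation}\label{key}
|D_NF(x)|\le Y\varepsilon_N\|F\|_1+C\iint\frac{e^{-Y\mu}}{\mu}|v(s)||F(y)|\,ds\,dy,
\end{equation}
where $\mu=\max(\rho(x,s),\rho(x,y))$. In particular, $|D_NF|\le CW(|v|,|F|)$, and $D_NF(x)\to0$ at every point where $W(|v|,|F|)(x)<\infty$.
\end{Proposition}

\begin{proof}
Let $\varepsilon_N$ be the supremum of $\|G-G^0\|_\lambda$ over the two lines $\xi=\xi_N^\pm$. The part $|t|\le Y$ of \eqref{lines} is at most $Y\varepsilon_N\|F\|_1$.

For $|t|>Y$ we use $G-G^0=GvG^0$ and $\rho(x,s)+\rho(s,y)\ge\mu$. They give
$$
|(G-G^0)(x,y)|\le2C_0^2\int_0^\pi e^{-|t|\mu}|v(s)|\,ds.
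$$
Integration in $t$ proves \eqref{key}. For the last two assertions, take $Y=0$, or else let $N\to\infty$ and then $Y\to\infty$.
\end{proof}

\section{Resonant potentials}

In this section
\begin{equation}\label{herm}
v=\begin{pmatrix}0&P\\\overline P&0\end{pmatrix},\qquad
F=\begin{pmatrix}0\\f\end{pmatrix},\qquad\|P\|_1\le\eta:=\frac1{4C_0}.
\end{equation}
Then $\|K_m\|_\lambda\le C_04^{-m}$. So $R_\lambda$ exists and has the kernel $\sum K_m$ for all $\lambda\in\Lambda$, and \eqref{lines} holds for all $N$.

Let $m$ be odd, $s_0=x$ and $s_{m+1}=y$. Denote by $Z_m(x)$ the set of $(s_1,\dots,s_m,y)\in[0,\pi]^{m+1}$ for which the numbers
$$
u_j=(-1)^j(s_{j+1}-s_j),\qquad0\le j\le m,
$$
are all positive or all negative. Put
$$
u=\sum_ju_j=2(s_1-s_2+\dots+s_m)-x-y.
$$
On $Z_m(x)$, the number $|u|$ is the length of the zigzag path $x,s_1,\dots,s_m,y$. Define
\begin{multline}\label{sigma}
\Sigma_N(P,f)(x)=\frac1{2\pi}\sum_{m\text{ odd}}(-1)^{(m+1)/2}
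\int_{Z_m(x)}\frac{e^{i\xi_N^+u}-e^{i\xi_N^-u}}{|u|}\\
\times P(s_1)\overline{P(s_2)}P(s_3)\cdots P(s_m)f(y)\,ds\,dy.
\end{multline}
The fraction is bounded by $2N+2$, and $\eta\le1/4$. Hence the series converges, and for fixed $N$ the map $(P,f)\mapsto\Sigma_N(P,f)$ is continuous from the $L^1$ norms to the uniform norm.

\begin{Lemma}\label{paths}
For $0<x<\pi$, the first component of $D_NF(x)$ differs from $\Sigma_N(P,f)(x)$ by at most $C(bc)\|f\|_1/\rho(x,0)$.
\end{Lemma}

\begin{proof}
Substitute $G^0=\Gamma+H$ in $K_m$; this gives $2^{m+1}$ terms. By \eqref{freeb} and the triangle inequality, a term containing $H$ is at most $C_04^{-m}e^{-|t|\rho(x,0)}$. Summing over $m$ and integrating in $t$, we see that all such terms contribute $O(\|f\|_1/\rho(x,0))$ to \eqref{lines}.

It remains to consider the $(1,2)$ entry of $\Gamma(v\Gamma)^m$. It vanishes for even $m$. For odd $m$, by \eqref{gamma}, it equals
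$$
(-1)^{(m+1)/2}\int_{\epsilon u_j>0,\ 0\le j\le m}e^{i\xi u}e^{-|t||u|}P(s_1)\overline{P(s_2)}\cdots P(s_m)\,ds.
$$
Integration over $|t|\le T$ on the two lines gives \eqref{sigma} with the extra factor $1-e^{-T|u|}$. Let $T\to\infty$ and use dominated convergence.
\end{proof}

\begin{Lemma}\label{reson}
Let $P,f,h,g$ be bounded, with $h,g\ge0$ and $\|P\|_1+\|h\|_1\le\eta$. Put
$$
P_N(s)=P(s)+h(s)e^{-2i\xi_N^+s},\qquad f_N(y)=f(y)+g(y)e^{i\xi_N^+y}.
$$
Then, uniformly on $[0,\pi]$ as $N\to\infty$,

(a) $\Sigma_{N'}(P_N,f_N)\to\Sigma_{N'}(P,f)$ for each fixed $N'$;

(b) $|\Sigma_N(P_N,f_N)|\ge\frac18W_+(h,g)-o(1)$.
\end{Lemma}

\begin{proof}
Let $k_{m,x}=|u|^{-1}\one_{Z_m(x)}$ and
$$
W_m(h,g)(x)=\int k_{m,x}\,h(s_1)\cdots h(s_m)g(y)\,ds\,dy,
$$
so that $W_1=W_+$. We make two observations.

First,
\begin{equation}\label{Wm}
W_m(h,g)\le\|h\|_1^{m-1}W_+(h,g).
\end{equation}
Indeed, let $s_*=s_1$ if $x\ge y$, and $s_*=s_m$ otherwise. If all $u_j$ are positive, then $s_1>x$ and $s_m>y$, so $s_*>\max(x,y)$. Also
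$$
|u|\ge|s_*-x|+|s_*-y|=|2s_*-x-y|.
$$
Integrating out the other $s_j$, we bound this half of $W_m$ by $\|h\|_1^{m-1}$ times the part $s>\max(x,y)$ of $W_+$. The other half is bounded in the same way by the part $s<\min(x,y)$.

Second, $k_{m,x}\le|s_1-x|^{-1/2}|y-x|^{-1/2}$. So for fixed $m$ the functions $k_{m,x}$ are bounded in $L^{3/2}([0,\pi]^{m+1})$. Also $k_{m,x}\to k_{m,x_0}$ a.e. as $x\to x_0$. By Vitali's theorem, $x\mapsto k_{m,x}$ is continuous in $L^1$, and its range is compact. The Riemann--Lebesgue lemma is uniform on compact subsets of $L^1$. Thus for every bounded $\varphi$,
\begin{equation}\label{RL}
\sup_x\Big|\int k_{m,x}\,\varphi\,e^{i\zeta\cdot(s,y)}\,ds\,dy\Big|\to0
\qquad\text{as }|\zeta|\to\infty,\quad\zeta\in\mathbb R^{m+1}.
\end{equation}

Now insert $P_N,f_N$ in \eqref{sigma} and multiply out. By \eqref{Wm}, the terms of order $m$ have total modulus at most $4^{1-m}W_+(|P|+h,|f|+g)$. This is $O(4^{-m})$ uniformly in $x$ and $N$. So we may pass to the limit term by term.

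In (a), every term containing $h$ or $g$ has a frequency that tends to infinity. By \eqref{RL} it tends to zero.

In (b), consider first the terms with $e^{i\xi_N^-u}$. Their frequency in $y$ is $-\xi_N^-$ or $\xi_N^+-\xi_N^-$, so they tend to zero. A term with $e^{i\xi_N^+u}$ that contains $P$, $\overline P$ or $f$ has the frequency $\pm2\xi_N^+$ or $-\xi_N^+$ in the corresponding variable, so it tends to zero too. In the one remaining term of each order, all the phases cancel except $e^{-i\xi_N^+x}$. Hence
$$
\Sigma_N(P_N,f_N)(x)=\frac{e^{-i\xi_N^+x}}{2\pi}\sum_{m\text{ odd}}(-1)^{(m+1)/2}W_m(h,g)(x)+o(1).
$$
By \eqref{Wm}, the terms with $m\ge3$ add up to at most $\frac1{15}W_+(h,g)$ in modulus. Since $\frac{14}{30\pi}>\frac18$, (b) follows.
\end{proof}

\begin{Proposition}\label{hump}
Let $h_k,g_k\ge0$, $k\ge1$, be bounded functions with $\sum\|h_k\|_1\le\eta$ and $\sum\|g_k\|_1<\infty$. There are even numbers $N_k\uparrow\infty$ and a constant $C$ with the following property. If $v$ and $F$ are given by \eqref{herm} with
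\begin{equation}\label{series}
P(s)=\sum_kh_k(s)e^{-2i\xi_{N_k}^+s},\qquad f(y)=\sum_kg_k(y)e^{i\xi_{N_k}^+y},
\end{equation}
then
$$
|D_{N_k}F(x)|\ge\tfrac18W_+(h_k,g_k)(x)-\frac C{\rho(x,0)},\qquad0<x<\pi,\quad k\ge1.
$$
\end{Proposition}

\begin{proof}
Let $P^k,f^k$ denote the $k$-th partial sums in \eqref{series}, with $P^0=f^0=0$. By Lemma \ref{reson} we can choose the $N_k$ one after another so that on $[0,\pi]$
\begin{gather*}
|\Sigma_{N_k}(P^k,f^k)|\ge\tfrac18W_+(h_k,g_k)-1,\\
|\Sigma_{N_j}(P^k,f^k)-\Sigma_{N_j}(P^{k-1},f^{k-1})|\le2^{-k}\qquad\text{for }j<k.
\end{gather*}
Since $P^k\to P$ and $f^k\to f$ in $L^1$, it follows that $|\Sigma_{N_k}(P,f)|\ge\frac18W_+(h_k,g_k)-2$. Apply Lemma \ref{paths}.
\end{proof}

Note that $|v|\le\sum h_k$ and $|F|\le\sum g_k$ in this construction.

\section{Equiconvergence}

\begin{Theorem}\label{uniform}
Let $bc$ be regular.

(a) If $v,F\in L^1$ and $\int_0^\pi v^{**}F^{**}\,d\ell<\infty$, then $\|(S_N-S_N^0)F\|_\infty\to0$.

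(b) Let $\phi,\psi\ge0$ be nonincreasing and summable on $(0,\pi)$, with $\int_0^\pi\phi^{**}\psi^{**}\,d\ell=\infty$. Then there are a Hermitian potential $v$ and a function $F$ such that $v^*\le\phi$, $F^*\le\psi$ and
$$
\sup_N|(S_N-S_N^0)F(\pi/2)|=\infty.
$$
\end{Theorem}

\begin{proof}
(a) For $\delta>0$ we have
$$
\frac{e^{-Y\mu}}\mu\le\Big(\frac1\mu-\frac1\delta\Big)_++\frac{e^{-Y\rho(x,y)}}\delta.
$$
So \eqref{key} and \eqref{rearr} give
$$
\|D_NF\|_\infty\le Y\varepsilon_N\|F\|_1+2C\int_0^{2\delta}v^{**}F^{**}\,d\ell+\frac C\delta\|v\|_1\omega_F(Y).
$$
Let $N\to\infty$, then $Y\to\infty$, then $\delta\to0$.

(b) Put $h(x)=\phi(|2x-\pi|)$ and $g(x)=\psi(|2x-\pi|)$, so that $h^*=\phi$ and $g^*=\psi$ a.e. By \eqref{low2},
$$
W_+(h,g)(\pi/2)\ge\frac13\int_0^\pi\phi^{**}\psi^{**}\,d\ell=\infty.
$$
Fix $\delta\in(0,1]$ with $\delta\|h\|_1\le\eta$, and let
$$
h_k=\delta2^{-k}\min(h,n_k),\qquad g_k=2^{-k}\min(g,n_k).
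$$
By monotone convergence we can choose $n_k$ so that $W_+(h_k,g_k)(\pi/2)\ge k$. Proposition \ref{hump} now gives $v$ and $F$, with $|v|\le h$ and $|F|\le g$.
\end{proof}

By \eqref{hardy}, part (a) applies to $v\in L^p$, $F\in L^{p'}$, $1<p<\infty$. It applies in the same way to dual Lorentz spaces, such as $L^{p,\infty}$ and $L^{p',1}$. Recall that $\int_0^\pi h^{**}<\infty$ exactly when $h\in L\log L$. So if one of $v,F$ ranges over $L^\infty$, the sharp class for the other is $L\log L$.

\begin{Theorem}\label{norm}
Let $bc$ be regular and $1\le p,q,\nu\le\infty$. Then $\|D_NF\|_\nu\to0$ for all $v\in L^p$ and $F\in L^q$ if and only if
\begin{equation}\label{adm}
\frac1p+\frac1q-\frac1\nu\le1,\qquad(p,q,\nu)\ne(1,1,1),\ (1,\infty,\infty),\ (\infty,1,\infty).
\end{equation}
If \eqref{adm} holds, then
$$
\Big\|\sup_{N\ge N_0}|D_NF|\Big\|_\nu\le C(bc,p,q,\nu)\|v\|_p\|F\|_q.
$$
If it fails, then $\|D_NF\|_\nu$ is unbounded for some Hermitian $v\in L^p$ and some $F\in L^q$.
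\end{Theorem}

\begin{proof}
For $h,g,\varphi\ge0$ consider the symmetric form
$$
\mathcal T(h,g,\varphi)=\iiint\frac{h(s)g(y)\varphi(x)}{\diam_\rho\{s,y,x\}}\,ds\,dy\,dx.
$$
We have $\mathcal T\le\int W(h,g)\varphi\le2\mathcal T$. We claim that $\mathcal T$ is bounded on $L^p\times L^q\times L^{\nu'}$ under \eqref{adm}.

The points of $[0,1]^3$ with coordinate sum $2$ form a triangle. Condition \eqref{adm} says that the coordinates of $(1/p,1/q,1/\nu')$ have sum at most $2$, and that this point is not a vertex of the triangle. On the open sides, the claim follows from \eqref{hardy} and symmetry. Inside the triangle it follows by multilinear interpolation. If the sum is less than $2$, move the point towards $(1,1,1)$ until it meets the triangle. This lowers the exponents, and the point reached has positive coordinates, so it is not a vertex. The claim follows.

Thus $\|W(|v|,|F|)\|_\nu\le C\|v\|_p\|F\|_q$, and Proposition \ref{major} gives the maximal inequality. For $\nu<\infty$ it also gives $\|D_NF\|_\nu\to0$, by dominated convergence. For $\nu=\infty$, \eqref{adm} forces $p,q>1$ and $1/p+1/q\le1$, so Theorem \ref{uniform}(a) applies.

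Now let \eqref{adm} fail. For the triples $(1,\infty,\infty)$ and $(\infty,1,\infty)$, use Theorem \ref{uniform}(b) with one of $\phi,\psi$ constant and the other in $L^1\setminus L\log L$.

In the remaining cases let $h=\one_{(\pi/2,\,\pi/2+\varepsilon)}$. By \eqref{low1},
$$
W_+(h,h)(x)\ge\frac{\varepsilon^2}{6(\varepsilon+|x-\pi/2|)}.
$$
The norm of this function in $L^\nu(\pi/4,3\pi/4)$ is at least $c\,\varepsilon^{1+1/\nu}$, and at least $c\,\varepsilon^2\log(1/\varepsilon)$ if $\nu=1$. Its ratio to $\|h\|_p\|h\|_q=\varepsilon^{1/p+1/q}$ therefore tends to infinity as $\varepsilon\to0$. So we can choose multiples $h_k,g_k$ of such indicators with
$$
\|h_k\|_p,\ \|g_k\|_q\le2^{-k}\eta/\pi,\qquad\|W_+(h_k,g_k)\|_{L^\nu(\pi/4,3\pi/4)}\ge k.
$$
Proposition \ref{hump} completes the proof.
\end{proof}

Smoothness of one of the two functions can replace the size condition. For $v,F\in L^2$ the next statement is part of \cite[Theorem 19]{DM}.

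\begin{Proposition}\label{BV}
If $v,F\in L^1$ and one of them has bounded variation, then $\|D_NF\|_\infty\to0$.
\end{Proposition}

\begin{proof}
Take $T=N$. The contour $\partial R_{NN}$ has length $O(N)$, and $|\lambda|\ge N/2$ on it for large $N$.

Let $F$ have bounded variation. By \eqref{deriv} and integration by parts, $\|R^0_\lambda F\|_\infty=O(1/|\lambda|)$ on $\Lambda$. So by Lemma \ref{green},
$$
\|(R_\lambda-R^0_\lambda)F\|_\infty=\|R_\lambda vR^0_\lambda F\|_\infty\le C\omega_v(t)/|\lambda|.
$$
Hence
$$
\|D_NF\|_\infty\le C\Big(\omega_v(N)+\frac1N\int_0^N\omega_v(t)\,dt\Big)\to0.
$$

If $v$ has bounded variation, then $|G-G^0|=O(1/N)$ on the contour. So the operators $D_N:L^1\to L^\infty$ are uniformly bounded. They tend to zero on the dense set of functions of bounded variation, and therefore on all of $L^1$.
\end{proof}

\section{Point-wise equiconvergence and exceptional sets}

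The following fact is proved in the Appendix.

\begin{Lemma}\label{pot}
A set $E\subset(0,\pi)$ belongs to $\mathcal N_{p,q}$ if and only if there are nonnegative $h\in L^p$ and $g\in L^q$ such that $W_0(h,g)=\infty$ on $E$.
\end{Lemma}

\begin{Theorem}\label{sets}
Let $bc$ be regular and $1\le p,q\le\infty$.

(a) If $v\in L^p$ and $F\in L^q$, then $(S_N-S_N^0)F(x)\to0$ for all $x\in(0,\pi)$ outside a set of the class $\mathcal N_{p,q}$.

(b) For every $E\in\mathcal N_{p,q}$ there are a Hermitian $v\in L^p$ and an $F\in L^q$ such that
$$
\sup_N|(S_N-S_N^0)F(x)|=\infty\qquad\text{for all }x\in E.
$$
\end{Theorem}

\begin{proof}
Part (a) follows from Proposition \ref{major} and Lemma \ref{pot}.

For (b), take $h,g$ from Lemma \ref{pot}. We first arrange that $W_+(h,g)=\infty$ on $E$. If $p=q=1$, replace both functions by $h+g$ and use \eqref{low1}.

If $q>1$, replace $g$ by its uncentered maximal function $\mathcal Mg\in L^q([0,\pi])$. For $\ell<\rho(x,0)$ we have $(\mathcal Mg)[I^\pm_\ell]\ge\frac12g[B(x,\ell)]$. So \eqref{low2} and \eqref{layer} give $W_+(h,\mathcal Mg)=\infty$ on $E$. If $q=1<p$, replace $h$ by $\mathcal Mh$ instead.

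Next let $h^k=\min(h,n_k)$ and $g^k=\min(g,n_k)$, where $n_k\uparrow\infty$ so fast that
$$
\|h-h^k\|_p+\|g-g^k\|_q\le16^{-k}.
$$
This is possible for infinite exponents as well. Put
$$
h_k=8^k(h^{k+1}-h^k)+2^{-k}h^k,\qquad g_k=8^k(g^{k+1}-g^k)+2^{-k}g^{k+1}.
$$
These functions are bounded and nonnegative, and $\|h_k\|_p+\|g_k\|_q=O(2^{-k})$. By bilinearity and positivity,
$$
W_+(h_k,g_k)\ge4^k\big(W_+(h^{k+1},g^{k+1})-W_+(h^k,g^k)\big).
$$
The finite numbers $W_+(h^k,g^k)(x)$ increase to infinity for $x\in E$. Therefore $\sup_kW_+(h_k,g_k)(x)=\infty$ on $E$. Multiply all the $h_k$ by one small constant and apply Proposition \ref{hump}.
\end{proof}

The free expansions were reduced to Fourier series in \cite[proofs of Theorems 2 and 21]{DM}. Namely, $S_N^0=As_NA^{-1}$, where $s_N$ takes the partial sums of both components in the system $\{e^{ikx}:k\in2\mathbb Z,\ |k|\le N\}$. The operator $A$ multiplies by an invertible matrix that is real analytic on $[0,\pi]$, and then changes $x$ to $\pi-x$ in the first component. This leads to the following corollary. Its part (c) concerns question (i) in the introduction of \cite{DM}, which asks whether uniform convergence depends on the potential.

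\begin{Corollary}\label{cor}
Let $bc$ be regular.

(a) If $v\in L^1$ and $F\in L^q$, $q>1$, then $S_NF\to F$ a.e.

(b) There is an $F\in L^1$ such that, for every $v\in L^1$, $S_NF$ diverges a.e.

(c) If $v\in L\log L$ and $F\in L^1$, then $S_NF$ converges uniformly if and only if $S_N^0F$ does. This is false for some Hermitian $v\in L^1$.
\end{Corollary}

\begin{proof}
By Theorem \ref{sets}, $D_NF\to0$ a.e. for all $v,F\in L^1$. So (a) follows from the Carleson--Hunt theorem \cite{Hunt}.

For (b), one of the entries in the second row of the matrix of $A$ is nonzero a.e. Let the corresponding component of $A^{-1}F$ be Kolmogorov's function with an a.e. divergent Fourier series \cite{Z}, and let the other component be zero.

For (c), recall that Fourier series of summable functions converge in measure \cite{Z}. So both $S_N^0F$ and $S_NF$ tend to $F$ in measure. If either converges uniformly, then $F$ is bounded, and Theorem \ref{uniform}(a) applies.

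For the counterexample, repeat the proof of Theorem \ref{uniform}(b) with $\phi\in L^1\setminus L\log L$ and $g_k=2^{-k}\chi$. Here $0\le\chi\in C_0^\infty(0,\pi)$ equals $1$ near $\pi/2$, so that $W_+(h,\chi)(\pi/2)=\infty$. By \eqref{series}, each component of $A^{-1}F$ is a function in $C_0^\infty(0,\pi)$ times $\sum2^{-k}e^{iN_kx}$. Its Fourier series converges absolutely. Thus $S_N^0F$ converges uniformly, while $S_NF(\pi/2)$ is unbounded.
\end{proof}

\section{Generalizations and comments}

\subsection{Diagonal terms}
Suppose that $v$ also has summable diagonal entries $v_{11},v_{22}$. As in \cite[Section 6]{DM}, conjugation by
$$
\diag\Big(e^{-i\int_0^xv_{11}},\ e^{i\int_0^xv_{22}}\Big)
$$
removes them and leads to another regular $bc$. This matrix and its inverse are absolutely continuous. So the sufficient conditions of Sections 5 and 6 for $D_NF\to0$ remain valid if $S_N^0$ is taken for the operator with potential $\diag(v_{11},v_{22})$.

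\subsection{Systems of any size}
Let $J=\diag(j_1,\dots,j_n)$ be real and invertible. Let $v$ be a summable $n\times n$ matrix with $v_{kl}=0$ whenever $j_k=j_l$. Denote by $\Pi_\pm$ the projection on the coordinates with $\pm j_k>0$. The condition $U(y)=U_0y(0)+U_\pi y(\pi)=0$ is regular if both matrices $U_0\Pi_\mp+U_\pi\Pi_\pm$ are invertible.

\begin{Proposition}
For the operator $iJy'+vy$ with such a regular condition, one can choose $\xi_N^\pm=\pm N+O(1)$, independently of $v$, so that Theorem \ref{uniform}(a), the sufficiency part of Theorem \ref{norm}, Proposition \ref{BV} and Theorem \ref{sets}(a) hold.
\end{Proposition}

\begin{proof}
Take diagonal matrices $\Gamma$ and $\Phi$ with entries
$$
\Gamma_{kk}(x,y)=\frac{-i\epsilon}{|j_k|}e^{i\lambda(y-x)/j_k}\one_{\epsilon(y-x)/j_k>0},\qquad
\Phi_{kk}(x)=e^{i\lambda(x_k-x)/j_k},
$$
where $x_k=\pi$ if $\epsilon j_k>0$, and $x_k=0$ otherwise. As $t\to\pm\infty$, we have $U(\Phi)\to U_0\Pi_\mp+U_\pi\Pi_\pm$ uniformly in $\xi$. So $U(\Phi)^{-1}$ is bounded for $|t|\ge T_0$, with some $T_0$.

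For $|t|\le T_0$, the number $|\det U(\Phi)|$ is comparable to $|\Delta(\lambda)|$, where $\Delta(\lambda)=\det(U_0+U_\pi e^{-i\pi\lambda J^{-1}})$. The real translates of $\Delta$ form a normal family of entire functions. No limit function is identically zero, since $|\Delta|$ is bounded below on the line $t=T_0$. It follows that
$$
\inf_{\xi_0\in\mathbb R}\ \max_{|\xi-\xi_0|\le1}\ \min_{|t|\le T_0}|\Delta(\xi+it)|>0,
$$
for otherwise a limit function would have a zero on each of uncountably many disjoint segments. Let $\xi_N^\pm$ attain the maximum for $\xi_0=\pm N$, and let $\Lambda$ be the union of the lines $\xi=\xi_N^\pm$ and the set $|t|\ge T_0$.

Lemma \ref{free} now holds with $|t|$ replaced by $|t|/\max|j_k|$ in the exponents. In Lemma \ref{green} take $M'_{kl}=M_{kl}/(j_k^{-1}-j_l^{-1})$ if $j_k\ne j_l$, and $M'_{kl}=0$ otherwise. The proofs of the listed statements use the operator only through these two lemmas.
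\end{proof}

\subsection{The meaning of sharpness}
Theorems \ref{uniform}, \ref{norm} and \ref{sets} are exact for classes of functions defined by size. They do not give a criterion for an individual pair $(v,F)$. Such a criterion would have to take oscillation into account, as a comparison of Proposition \ref{BV} with Theorem \ref{uniform}(b) shows.

\section{Appendix: Sets where a bilinear potential is infinite}

We prove Lemma \ref{pot}. The definition of $W_0$ and formula \eqref{layer} make sense for finite measures on $\mathbb R$. The function $W_0(h,g)$ is lower semicontinuous, so the set where it is infinite is a Borel set. Examples may be constructed on any bounded interval and then restricted to $[0,\pi]$, since only small $\ell$ matter in \eqref{layer}.

We use the following known facts, in which $0<\alpha\beta\le1<\beta$.

(F1) If $C_{\alpha,\beta}(E)=0$, there is $0\le f\in L^\beta(\mathbb R)$ with $\mathcal G_\alpha*f=\infty$ on $E$ \cite[Section 2.3]{AH}.

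(F2) A Borel set with $C_{\alpha,\beta}(E)>0$ carries a finite measure $\sigma\ne0$ with $\mathcal G_\alpha*\sigma\in L^{\beta'}$ \cite[Sections 2.3, 2.5]{AH}.

(F3) Wolff's inequality (\cite{HW}, \cite[Section 4.5]{AH}): with $\delta=1-\alpha\beta$ and $\theta=\beta'-1$,
$$
\|\mathcal G_\alpha*\sigma\|_{\beta'}^{\beta'}\le C\iint_0^1\Big(\frac{\sigma[B(x,\ell)]}{\ell^\delta}\Big)^\theta\frac{d\ell}\ell\,d\sigma(x)
\le C'\sum_I\frac{\sigma[I]^{\theta+1}}{|I|^{\delta\theta}}.
$$
The sum is over the dyadic intervals of length at most $1$. The second inequality is obtained by covering $B(x,\ell)$ with three such intervals.

(F4) Frostman's lemma: a Borel set with $\mathcal H^\delta(E)>0$, $\delta>0$, carries a finite measure $\sigma\ne0$ with $\sigma[I]\le|I|^\delta$ for all intervals $I$ \cite[Chapter 8]{Mat}.

(F5) For finite measures $h,\sigma$ we have $\sup_\ell h[B(x,\ell)]/\sigma[B(x,\ell)]<\infty$ for $\sigma$-a.e. $x$ \cite[Chapter 2]{Mat}.

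\begin{proof}[Proof of Lemma \ref{pot}]
If $p,q>1$ and $r\ge1$, then $W_0(h,g)$ is bounded by \eqref{hardy}, and there is nothing more to prove. Since $W_0$ is symmetric, we may assume $p\le q$ in the other cases.
\medskip

{\em Step 1. Let $p,q>1$ and $r<1$. Then $\mathcal H^{1-r}(\{W_0(h,g)=\infty\})=0$.}

The function $w=\mathcal Mh\cdot\mathcal Mg$ is lower semicontinuous and belongs to $L^r(\mathbb R)$. For $k\in\mathbb Z$ let $I_{ki}$ be the components of the open set $\Omega_k=\{w>2^k\}$. Put
$$
\varphi_x(\ell)=\frac{h[B(x,\ell)]\,g[B(x,\ell)]}{4\ell^2}.
$$
If $\varphi_x(\ell)>2^k$, then $B(x,\ell)\subset\Omega_k$. So by \eqref{layer},
$$
W_0(h,g)(x)\le4\sum_k2^k\,|\{\ell:\varphi_x(\ell)>2^k\}|\le4\sum_{k,i}2^k|I_{ki}|\one_{I_{ki}}(x).
$$
Let $\sigma$ satisfy $\sigma[I]\le|I|^{1-r}$ for all intervals. Since $r<1$,
$$
\int W_0(h,g)^r\,d\sigma\le4\sum_{k,i}2^{kr}|I_{ki}|^r\sigma[I_{ki}]\le4\sum_k2^{kr}|\Omega_k|\le C\int w^r<\infty.
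$$
The assertion follows from (F4).
\medskip

{\em Step 2. The converse for $p,q>1$ and $r<1$.}

If $\mathcal H^{1-r}(E)=0$, there are intervals $I_i$ meeting $E$ such that $\sum|I_i|^{1-r}<\infty$ and each point of $E$ lies in infinitely many of them. Put
$$
h=\sup_i|I_i|^{-r/p}\one_{I_i}\in L^p,\qquad g=\sup_i|I_i|^{-r/q}\one_{I_i}\in L^q.
$$
Then $h[I_i]\,g[I_i]\ge|I_i|$. For $x\in I_i$, the range $|I_i|<\ell<2|I_i|$ contributes at least $1/2$ to \eqref{layer}. As $|I_i|\to0$, we get $W_0(h,g)=\infty$ on $E$.
\medskip

From now on $p=1$. We let $(\alpha,\beta)=(1/3,3/2)$ if $q=1$, and $(\alpha,\beta)=(1/2,2r)$ if $q>1$. In the latter case $\beta'=2q'$.
\medskip

{\em Step 3. The set $E=\{x\in(0,\pi):W_0(h,g)(x)=\infty\}$ has $C_{\alpha,\beta}(E)=0$.}

Suppose not, and take $\sigma$ from (F2). Then
$$
\mathcal I(z)=\int|z-x|^{\alpha-1}d\sigma(x)\in L^{\beta'}(0,\pi).
$$
Note that $\max(|x-s|,|x-y|)$ lies between $\frac12\diam\{x,s,y\}$ and $\diam\{x,s,y\}$.

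Let $q=1$. Integrating only over the convex hull of $x,s,y$, we get
$$
\int_0^\pi\big(|z-x||z-s||z-y|\big)^{-2/3}dz\ge\frac1{\diam\{x,s,y\}}.
$$
Hence $\int W_0(\sigma,\sigma)\,d\sigma\le2\int_0^\pi\mathcal I^3<\infty$. By (F5) and \eqref{layer}, for $\sigma$-a.e. $x$ we have $W_0(h,g)(x)\le C(x)W_0(\sigma,\sigma)(x)<\infty$.

Let $q>1$. Then $W_0(\sigma,\sigma)\le\mathcal I^2\in L^{q'}(0,\pi)$, so
$$
\int W_0(\sigma,g)\,d\sigma\le2\int_0^\pi g\,W_0(\sigma,\sigma)\,dy<\infty.
$$
By (F5), for $\sigma$-a.e. $x$ we have $W_0(h,g)(x)\le C(x)W_0(\sigma,g)(x)<\infty$.

In both cases this is impossible, since $\sigma\ne0$ is carried by $E$.
\medskip

{\em Step 4. The converse for $p=1$.}

Let $C_{\alpha,\beta}(E)=0$, and take $f$ from (F1). Let $\varepsilon_k>0$ be numbers to be chosen later. Cutting $f$ at rapidly increasing heights, write $f=\sum_{k\ge0}f_k$ with bounded $f_k\ge0$ and $\|f_k\|_\beta\le\varepsilon_k$ for $k\ge1$. The functions $\mathcal G_\alpha*f_k$ are bounded and uniformly continuous. Each $x\in E$ satisfies $\mathcal G_\alpha*f_k(x)\ge2^{-k}$ for infinitely many $k$.

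Cover $[0,\pi]\cap\{\mathcal G_\alpha*f_k\ge2^{-k}\}$ by a finite union $X_k\subset[0,4]$ of dyadic intervals of one length $\ell_k\le1$, on which $\mathcal G_\alpha*f_k\ge2^{-k-1}$. We call these intervals cells, and omit the $k$ for which $X_k$ is empty. Let $\mathcal D_k$ consist of the dyadic intervals that meet $X_k$ and have length in $[\ell_k,1]$.

Among the probability densities on $X_k$ that are constant on the cells, let $\sigma_k$ minimize
$$
\mathcal E(\sigma)=\sum_{I\in\mathcal D_k}\sigma[I]^{\theta+1}|I|^{-\delta\theta},
$$
and let $\mathcal E_k$ be the minimum. Let $x\in X_k$, and let $\sigma_x$ be the uniform density on the cell of $x$. The derivative of $\mathcal E((1-\varepsilon)\sigma_k+\varepsilon\sigma_x)$ at $\varepsilon=0+$ is nonnegative. This means that
\begin{equation}\label{equil}
\sum_{I\in\mathcal D_k,\ I\ni x}\sigma_k[I]^\theta|I|^{-\delta\theta}\ge\mathcal E_k,\qquad x\in X_k.
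\end{equation}

For $\sigma=\sigma_k$, the intervals of length $2^{-i}\ell_k$ contribute to the sum in (F3) exactly $2^{-i\theta(1-\delta)}$ times as much as the cells do. So that sum is at most $C\mathcal E_k$, and
$$
2^{-k-1}\le\int(\mathcal G_\alpha*f_k)\sigma_k\le\varepsilon_k\|\mathcal G_\alpha*\sigma_k\|_{\beta'}\le C\varepsilon_k\mathcal E_k^{1/\beta'}.
$$
By the choice of $\varepsilon_k$ we can therefore make $\mathcal E_k$ grow as fast as we wish.

By \eqref{layer}, for every $\gamma\ge0$,
\begin{equation}\label{dyad}
W_0(\sigma_k,\gamma)(x)\ge\frac12\sum_{I\in\mathcal D_k,\ I\ni x}\frac{\sigma_k[I]\,\gamma[I]}{|I|}.
\end{equation}

If $q=1$, then $\delta=1/2$ and $\theta=2$. Put $\gamma_k=\sigma_k$. By \eqref{equil} and \eqref{dyad}, $W_0(\sigma_k,\gamma_k)\ge\frac12\mathcal E_k$ on $X_k$.

If $q>1$, then $\theta=2q'-1$ and $\delta\theta=q'-1$. Put
$$
c_I=\big(\sigma_k[I]^2/|I|\big)^{q'-1},\qquad\gamma_k=\mathcal E_k^{-1/q}\max_{I\in\mathcal D_k}c_I\one_I,
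$$
with $c_I=1$ if $q=\infty$. For $q<\infty$ we have $\sum|I|c_I^q=\mathcal E_k$. So $\|\gamma_k\|_q\le1$ in either case. Also $\sigma_k[I]c_I=\sigma_k[I]^\theta|I|^{-\delta\theta}$. By \eqref{equil} and \eqref{dyad}, $W_0(\sigma_k,\gamma_k)\ge\frac12\mathcal E_k^{1/q'}$ on $X_k$.

In both cases we can arrange that $W_0(\sigma_k,\gamma_k)\ge k4^k$ on $X_k$. Let
$$
h=\sum_{k\ge1}2^{-k}\sigma_k\in L^1,\qquad g=\sum_{k\ge1}2^{-k}\gamma_k\in L^q.
$$
Then $W_0(h,g)\ge k$ on $X_k$. Every point of $E$ lies in infinitely many $X_k$, so $W_0(h,g)=\infty$ on $E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, {\em Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{DM} P. Djakov and B. Mityagin, Equiconvergence of spectral decompositions of 1D Dirac operators with regular boundary conditions, J. Approx. Theory 164 (2012), 879--927. Statements are numbered as in arXiv:1108.0344.

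\bibitem{HW} L. I. Hedberg and Th. H. Wolff, Thin sets in nonlinear potential theory, Ann. Inst. Fourier 33 (1983), no. 4, 161--187.

\bibitem{Hunt} R. A. Hunt, On the convergence of Fourier series, in: {\em Orthogonal Expansions and their Continuous Analogues}, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem{KK} J.-P. Kahane and Y. Katznelson, Sur les ensembles de divergence des s\'eries trigonom\'etriques, Studia Math. 26 (1966), 305--306.

\bibitem{LM} A. A. Lunyov and M. M. Malamud, On the Riesz basis property of root vectors system for $2\times2$ Dirac type operators, J. Math. Anal. Appl. 441 (2016), 57--103.

\bibitem{Mat} P. Mattila, {\em Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

\bibitem{Min} A. Minkin, Equiconvergence theorems for differential operators, J. Math. Sci. (New York) 96 (1999), 3631--3715.

\bibitem{Sad} I. V. Sadovnichaya, Equiconvergence of spectral decompositions for the Dirac system with potential in Lebesgue spaces, Trudy Mat. Inst. Steklova 293 (2016), 296--324; announced in arXiv:1512.02021.

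\bibitem{Sav} A. M. Savchuk, On the basis property of the system of eigenfunctions and associated functions of a one-dimensional Dirac operator, Izv. Math. 82 (2018), no. 2.

\bibitem{SS15} A. M. Savchuk and I. V. Sadovnichaya, The Riesz basis property with brackets for Dirac systems with summable potentials, Contemp. Math. Fundam. Directions 58 (2015), 128--152.

\bibitem{SS20} A. M. Savchuk and I. V. Sadovnichaya, Spectral analysis of one-dimensional Dirac system with summable potential and Sturm--Liouville operator with distribution coefficients, Contemp. Math. Fundam. Directions 66 (2020), no. 3, 373--530.

\bibitem{SSh} A. M. Savchuk and A. A. Shkalikov, The Dirac operator with complex-valued summable potential, Math. Notes 96 (2014), no. 5; arXiv:1412.6757.

\bibitem{Z} A. Zygmund, {\em Trigonometric Series}, Vol. I, 2nd ed., Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
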